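\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\rtl}{\mathsf{Q}}
\newcommand{\catC}{\mathscr{C}}
\newcommand{\tcatC}{\widetilde{\mathscr{C}}}
\newcommand{\catT}{\mathcal{T}}
\newcommand{\dM}{\mathsf{M}}
\newcommand{\gW}{\mathsf{W}}
\newcommand{\sgW}{\mathsf{W}^*}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gmod}{\text{-}\mathrm{gmod}}
\newcommand{\ev}{\mathrm{ev}}
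\newcommand{\coev}{\mathrm{coev}}

\title[Localizations via the Mackey filtration]
{Localizations for quiver Hecke algebras\\ via the Mackey filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $v\le w$ be Weyl group elements, and let $\catC_{w,v}\subset\catC_w$ be the
associated monoidal categories of modules over a quiver Hecke algebra of
symmetrizable type. Kashiwara, Kim, Oh and Park proved that the determinantial
modules $\dM(w\La_i,v\La_i)$ are right braiders in $\catC_w$, and that
$\catC_{w,v}$ and $\catC_w$ have the same localization at these modules.
We give a simpler proof, based on the Mackey filtration and the computation of
one degree. We also recover the right rigidity of the localized category.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a quiver Hecke algebra of symmetrizable type. Each element $w$ of the
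Weyl group determines a monoidal category $\catC_w$ of finite-dimensional graded
$R$-modules, which categorifies the quantum unipotent coordinate ring
$A_q(\mathfrak n(w))$. For $v\le w$, Kashiwara, Kim, Oh and Park defined a
subcategory $\catC_{w,v}\subset\catC_w$ attached to the open Richardson variety
of the pair (\cite{KKOP18}). They showed that the determinantial modules
$\dM(w\La_i,\La_i)$ are central in $\catC_w$ (\cite{KKOP21}), and that the modules
\[
D_i:=\dM(w\La_i,v\La_i)\qquad(i\in I)
\]
are central in $\catC_{w,v}$ (\cite{KKOP23}). Inverting these two families gives
categories $\tcatC_w$ and $\tcatC_{w,v}$. For later work relating $\catC_{w,v}$ to
cluster algebras, see \cite{Bi24,Bi26,KKOP26}.

The main theorem of \cite{KKOP24} says that the $D_i$ form a real commuting
family of graded \emph{right braiders} in the larger category $\catC_w$, and that
the inclusion induces an equivalence of monoidal categories
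\[
\tcatC_{w,v}\xrightarrow{\ \sim\ }\catC_w[D_i^{\circ-1};\,i\in I].
\]
The original proof, which is the only one we know, proceeds through simple
modules. It first characterizes the simple objects of $\catC_{w,v}$ by degrees of
R-matrices. This uses the cuspidal decomposition of \cite{TW16} and a monotonicity
theorem for the invariant $\widetilde\La$ from \cite{KKOP23}. It then takes heads
of convolutions with determinantial modules, using their affinizations and the
descent of the invariant $\mathfrak d$ from \cite{KKOP21}. General modules are
reached by stability under extensions.

In this paper we prove the theorem, in the same generality, without any of these
steps (Proposition~\ref{prop:braider} and Theorem~\ref{thm:main}). Order the root
lattice by the cone $v\rtl_+$. Let $X$ be any module in $\catC_w$, and suppose that
$\gamma\ne0$ is minimal among the weights for which the restriction
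$E_\gamma X=e(*,\gamma)X$ is non-zero. For $D=D_i^{\circ n}$, the Mackey
filtrations of $E_\gamma(X\circ D)$ and $E_\gamma(D\circ X)$ have a single term.
The braiding $X\circ D\to D\circ X$ therefore yields an endomorphism of
$E_\gamma X$, whose degree turns out to be
\[
-2n(\gamma,v\La_i).
\]
Since $E_\gamma X$ is finite-dimensional, this endomorphism vanishes for a suitable
$i$ and large $n$. So the weight $\gamma$ does not occur in the image of the
braiding, while the localization identifies that image with $X\circ D$. After
finitely many such replacements we arrive in $\catC_{w,v}$.

Besides basic facts on quiver Hecke algebras and determinantial modules, the proof
quotes two results of \cite{KKOP21}: the general localization construction, and
the centrality of $\dM(w\La_i,\La_i)$ in $\catC_w$. Both are needed, here as in
\cite{KKOP24}, to define the objects in the theorem. The second is proved there
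with R-matrices, and we make no other use of them. No result of \cite{KKOP24} is
assumed.

Several ideas are borrowed. The definition of the right braiders and the plan of
replacing a module by the image of a braiding come from \cite{KKOP24}. A pairing
with $v\La$ also occurs there, as a value of $\widetilde\La$.
Lemma~\ref{lem:cancel} adapts the shuffle argument of Kang, Kashiwara, Kim and Oh
\cite[Lemma 3.1, Theorem 3.2]{KKKO15}, and restricting at an extreme weight is
familiar from the character polytopes of Tingley and Webster \cite{TW16}. Our
contribution is Proposition~\ref{prop:vanish} and the induction built on it.

Section~\ref{sec:prelim} fixes notation and states the results that we quote.
Section~\ref{sec:main} proves the theorem. In Section~\ref{sec:rigid} we deduce its
first application in \cite{KKOP24}, the right rigidity of $\tcatC_{w,v}$.

\section{Preliminaries}\label{sec:prelim}

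\subsection{Quiver Hecke algebras}
Fix a field $\mathbf k$ and a symmetrizable Cartan datum with index set $I$,
fundamental weights $\La_i$, dominant weights $\mathsf P_+$, root lattice $\rtl$,
cones $\rtl_\pm$ and invariant form $(\cdot,\cdot)$. Let $R(\beta)$
($\beta\in\rtl_+$) be the quiver Hecke algebras, for any choice of parameters, with
generators $e(\nu)$, $x_k$, $\tau_k$ and the conventions of
\cite[Section 1]{KKOP21}. Their finite-dimensional graded modules form a monoidal
category $R\gmod$ under the convolution $\circ$. An $R(\beta)$-module $M$ has weight
$\wt M=-\beta$. Simple modules have only scalar endomorphisms (\cite{KL09,KL11}).

A \emph{homomorphism} will mean a homogeneous one of any degree, and naturality
refers to all of these. A homomorphism $M\to N$ of degree $d$ is a morphism
$M\to q^{-d}N$ of $R\gmod$, so we record degrees in place of grading shifts.
Composition is written with a dot.

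We have the shuffle decomposition
\begin{equation}\label{eq:shuffle}
M_1\circ\cdots\circ M_r=\bigoplus_\sigma\tau_\sigma(M_1\boxtimes\cdots\boxtimes M_r).
\end{equation}
Here $\sigma$ runs over the permutations that are increasing on each of the $r$
blocks of strands, and each summand is a copy of $M_1\otimes\cdots\otimes M_r$.

For an $R(\beta)$-module $M$ and $\gamma\in\rtl_+$, let $E_\gamma M$ be the
$R(\beta-\gamma)$-module $e(\beta-\gamma,\gamma)M$, understood to be zero if
$\beta-\gamma\notin\rtl_+$. An idempotent $e\in R(\gamma)$ of degree zero defines a
direct summand $E_eM:=(1\boxtimes e)M$ of $E_\gamma M$. These functors are exact. Put
\[
\sgW(M):=\{\gamma\in\rtl_+\mid E_\gamma M\neq0\},\qquad \gW(M):=\beta-\sgW(M).
\]
These sets are finite. By \eqref{eq:shuffle} and the definitions,
\begin{gather}
\sgW(M\circ N)=\sgW(M)+\sgW(N),\label{eq:Wconv}\\
\gW(E_\gamma M)\subset\gW(M),\qquad \gamma+\sgW(E_\gamma M)\subset\sgW(M).\label{eq:Wres}
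\end{gather}

\subsection{The Mackey filtration}
Fix $\gamma\in\rtl_+$, and call the last $\Ht(\gamma)$ positions the \emph{tail}.
Filter $E_\gamma(M\circ N)$ by letting the $k$-th step be spanned by its elements
$\tau_\sigma(x\boxtimes y)$ such that $\sigma$ carries at most $k$ strands of $M$
into the tail. The Mackey theorem (\cite[Proposition 2.18]{KL09}; see
\cite[Theorem 2.1]{BKM14} for the explicit form) states that the steps are
submodules, stable under $R(\gamma)$ and independent of the reduced words used.
The associated graded module is the direct sum, over $\gamma=\gamma_1+\gamma_2$, of
modules induced from $E_{\gamma_1}M\otimes E_{\gamma_2}N$.

Let $E=E_e$ with $e\in R(\gamma)$ as above. The bottom term $\gamma_1=0$ and the top
term $\gamma_2=0$ give natural homomorphisms
\[
\iota_{M,N}\colon M\circ EN\rightarrowtail E(M\circ N),\qquad
\pi_{M,N}\colon E(M\circ N)\twoheadrightarrow EM\circ N
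\]
with the following properties.
\begin{itemize}
\item[(M1)] The map $\iota_{M,N}$ has degree $0$ and sends $x\boxtimes y$ to
$x\boxtimes y$.
\item[(M2)] The map $\pi_{M,N}$ has degree $-(\gamma,\wt N)$. It kills
$\tau_\sigma(x\boxtimes y)$ if $\sigma$ carries a strand of $N$ into the tail. For
$x\in EM$ it sends $\tau_\kappa(x\boxtimes y)$ to $x\boxtimes y$, where $\kappa$
moves the last $\Ht(\gamma)$ strands of $M$ across those of $N$. For $e=1$, the
elements of these two kinds generate $E(M\circ N)$.
\item[(M3)] If $\gamma-\delta\notin\sgW(M)$ for all non-zero $\delta\in\sgW(N)$, then
$\iota_{N,M}$ and $\pi_{M,N}$ are bijective, because all other terms of the two
filtrations vanish.
\end{itemize}

The next lemma expresses the associativity of these maps. Part (c) is also stated
in \cite[Lemma 3.1]{KKOP24}.

\begin{lem}\label{lem:assoc}
For $L,M,N\in R\gmod$ we have
\begin{enumerate}[\rm(a)]
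\item $\iota_{L\circ M,N}=\iota_{L,M\circ N}\cdot(L\circ\iota_{M,N})$,
\item $\pi_{L,M\circ N}=(\pi_{L,M}\circ N)\cdot\pi_{L\circ M,N}$,
\item $\pi_{L\circ M,N}\cdot\iota_{L,M\circ N}=(\iota_{L,M}\circ N)\cdot(L\circ\pi_{M,N})$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to treat $e=1$, and we evaluate on generators.

(a) Both sides send $x\boxtimes y\boxtimes z$ to itself.

(b) For $x\in EL$, both sides send $\tau_\kappa(x\boxtimes y\boxtimes z)$ to
$x\boxtimes y\boxtimes z$, since crossing $M\circ N$ means crossing $M$ and then $N$.
The other generators are $\tau_{\sigma_2}\tau_{\sigma_1}(x\boxtimes y\boxtimes z)$,
where $\sigma_1$ shuffles $L$ with $M$, $\sigma_2$ shuffles the result with $N$, and
a strand of $M$ or $N$ ends in the tail. The left side kills them. If a strand of
$N$ ends in the tail, so does $\pi_{L\circ M,N}$. Otherwise $\sigma_1$ carries a
strand of $M$ into the tail of $L\circ M$, and $\pi_{L,M}\circ N$ kills the image.

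(c) The source is generated by the elements $x\boxtimes\tau_\sigma(y\boxtimes z)$
such that either $\sigma$ carries a strand of $N$ into the tail, or $\sigma=\kappa$
and $y\in EM$. Both sides give $0$ in the first case and $x\boxtimes y\boxtimes z$ in
the second.
\end{proof}

\subsection{Localization via right braiders}
Let $\catT$ be a full monoidal subcategory of $R\gmod$ that is stable under
subquotients, extensions and grading shifts. A \emph{graded right braider} in
$\catT$ consists of an object $D$, a linear map $\phi\colon\rtl\to\Z$, and natural
homomorphisms $\RR_D(X)\colon X\circ D\to D\circ X$ of degree $\phi(\wt X)$ such that
\begin{equation}\label{eq:braider}
\RR_D(\one)=\id_D,\qquad
\RR_D(X\circ Y)=\bigl(\RR_D(X)\circ Y\bigr)\cdot\bigl(X\circ\RR_D(Y)\bigr).
\end{equation}
It is \emph{central} if every $\RR_D(X)$ is bijective. A product of right braiders is
a right braider, with
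$\RR_{D\circ D'}(X)=(D\circ\RR_{D'}(X))\cdot(\RR_D(X)\circ D')$.
A family $(D_i,\RR_{D_i},\phi_i)_{i\in I}$ is \emph{real commuting} if
$\phi_i(\wt D_j)+\phi_j(\wt D_i)=0$ and the maps $\RR_{D_i}(D_i)$ and
$\RR_{D_j}(D_i)\cdot\RR_{D_i}(D_j)$ are non-zero scalars for all $i,j$.

For such a family, \cite[Theorem 2.12, Proposition 2.13]{KKOP21}, applied to the
reversed tensor product, gives an abelian monoidal category
$\catT[D_i^{\circ-1};i\in I]$ and an exact monoidal functor $\Phi$ from $\catT$ to
it. We use the following features of the construction.
\begin{itemize}
\item[(L1)] The objects $\Phi(D_i)$ and the morphisms $\Phi(\RR_{D_i}(X))$ are
invertible, and $\Phi$ is universal with this property.
\item[(L2)] The objects are pairs $(X,a)$ with $X\in\catT$ and $a\in\Z^{\oplus I}$, and
$\Phi(X)=(X,0)$. Each is isomorphic to some $\Phi(Y)\circ\Phi(D)^{\circ-1}$, where $D$
is a product of $D_i$'s.
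\item[(L3)] Write $D^d$ for a product with $d_i$ factors $D_i$. The space of
morphisms $(X,a)\to(Y,b)$ is the inductive limit over $d$ of the spaces of
homomorphisms $X\circ D^{d+a}\to D^{d+b}\circ Y$ of a prescribed degree. For
$f\colon X\to Y$, the morphism $\Phi(f)$ is represented by
$\RR_{D^d}(Y)\cdot(f\circ D^d)$.
\end{itemize}
If the $D_i$ are central, the universal property only asks that they become
invertible. In that case it does not matter whether left or right braiders are used.

\subsection{The categories $\catC_w$, $\catC_{w,v}$ and determinantial modules}
Fix Weyl group elements $v\le w$. As in \cite{KKOP24}, we assume $w\La_i\ne\La_i$ for
all $i\in I$. The full subcategories
\[
\catC_w:=\{M\in R\gmod\mid\gW(M)\subset w\rtl_-\},\qquad
\catC_{w,v}:=\{M\in\catC_w\mid\sgW(M)\subset v\rtl_+\}
\]
are stable under convolutions, subquotients, extensions and grading shifts. By
\eqref{eq:Wres}, the functors $E_e$ preserve $\catC_w$.

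For $\La\in\mathsf P_+$, write $C_\La:=\dM(w\La,\La)$. We quote three facts. For the
first two, see \cite[Section 4]{KKOP18} and \cite[Section 3.3]{KKOP21}.
\begin{itemize}
\item[(D1)] The module $C_\La$ lies in $\catC_w$ and has weight $w\La-\La$. It is a
module over the cyclotomic quotient $R^\La$, whose relation is imposed on the last
strand. The module $\dM(w\La,v\La)$ is obtained from it by divided powers of the
functors $E_j^*$ along a reduced word of $v$. Thus, up to a grading shift,
$\dM(w\La,v\La)=E_{e_\La}C_\La$ for an idempotent $e_\La\in R(\La-v\La)$.
\item[(D2)] The module $\dM(w\La,v\La)$ is simple, and up to a grading shift
\[
\dM(w\La,v\La)\circ\dM(w\La',v\La')\simeq\dM\bigl(w(\La+\La'),v(\La+\La')\bigr).
\]
\item[(D3)] For $i\in I$, there are natural isomorphisms
$c_X\colon X\circ C_{\La_i}\to C_{\La_i}\circ X$ ($X\in\catC_w$) of degree
$(\wt X,w\La_i+\La_i)$ that satisfy \eqref{eq:braider}. They are the inverses of the
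left braidings of \cite[Proposition 5.1, Theorem 5.2]{KKOP21}.
\end{itemize}

If $\delta\in\sgW(C_\La)$, then the cyclotomic quotient of $R(\delta)$ acts on the
non-zero space $E_\delta C_\La$. Hence $\La-\delta$ is a weight of the integrable
module $V(\La)$ by \cite[Theorem 6.2]{KK12}. So is $v^{-1}(\La-\delta)$, which
therefore lies in $\La-\rtl_+$. This shows
\begin{equation}\label{eq:cone}
\sgW(C_\La)\subset(\La-v\La)+v\rtl_+.
\end{equation}
In particular $\dM(w\La,v\La)\in\catC_{w,v}$, by \eqref{eq:Wres}.

\section{$\tcatC_{w,v}$ as a localization of $\catC_w$}\label{sec:main}

Write $\gamma\le_v\delta$ if $\delta-\gamma\in v\rtl_+$. This is a partial order on
$\rtl$ with finite intervals. For $X\in\catC_w$, consider the condition
\begin{equation}\label{eq:star}
\text{no element $\gamma$ of $\sgW(X)$ satisfies $\gamma<_v0$.}
\end{equation}
It holds for every $X\in\catC_{w,v}$. By \eqref{eq:cone} and (M3), applied to
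$E=E_{e_\La}$,
\begin{equation}\label{eq:bij}
\text{$\iota_{X,C_\La}$ and $\pi_{C_\La,X}$ are bijective if $X$ satisfies \eqref{eq:star}.}
\end{equation}

Let $i\in I$, and abbreviate $C=C_{\La_i}$ and $E=E_{e_{\La_i}}$, so that
$D_i=\dM(w\La_i,v\La_i)=EC$. For $X\in\catC_w$, define
\[
\RR_{D_i}(X)\colon X\circ D_i\xrightarrow{\ \iota_{X,C}\ }E(X\circ C)
\xrightarrow{\ E(c_X)\ }E(C\circ X)\xrightarrow{\ \pi_{C,X}\ }D_i\circ X.
\]
This is the map of \cite[Proposition 3.2]{KKOP24}. There the tensor factor
$\dM(v\La_i,\La_i)$ of the restriction is removed by a Hom functor, and here by an
idempotent.

\begin{prop}\label{prop:braider}
Put $\phi_i:=(\,\cdot\,,w\La_i+v\La_i)$. Then $(D_i,\RR_{D_i},\phi_i)_{i\in I}$ is a
real commuting family of graded right braiders in $\catC_w$. If $X$ satisfies
\eqref{eq:star}, then $\RR_{D_i}(X)$ is bijective. In particular, each $D_i$ is
central in $\catC_{w,v}$.
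\end{prop}

\begin{proof}
The map $\RR_{D_i}(X)$ is natural, it is the identity for $X=\one$, and its degree is
\[
(\wt X,w\La_i+\La_i)-(\La_i-v\La_i,\wt X)=\phi_i(\wt X).
\]
Since $c_{X\circ Y}=(c_X\circ Y)\cdot(X\circ c_Y)$, Lemma~\ref{lem:assoc}\,(a), (b)
and naturality give
\[
\RR_{D_i}(X\circ Y)=\bigl((\pi_{C,X}\cdot E(c_X))\circ Y\bigr)\cdot
\pi_{X\circ C,Y}\cdot\iota_{X,C\circ Y}\cdot\bigl(X\circ(E(c_Y)\cdot\iota_{Y,C})\bigr).
\]
By Lemma~\ref{lem:assoc}\,(c), the two middle factors compose to
$(\iota_{X,C}\circ Y)\cdot(X\circ\pi_{C,Y})$. This proves \eqref{eq:braider}.

The bijectivity follows from \eqref{eq:bij}. Since $D_j\in\catC_{w,v}$, the maps
$\RR_{D_i}(D_i)$ and $\RR_{D_j}(D_i)\cdot\RR_{D_i}(D_j)$ are automorphisms. They act
on simple modules by (D2), so they are non-zero scalars. Finally,
$\phi_i(\wt D_j)=(w\La_j,v\La_i)-(w\La_i,v\La_j)$ is antisymmetric in $i$ and $j$.
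\end{proof}

We may therefore localize both $\catC_w$ and $\catC_{w,v}$ at the $D_i$. By
centrality, $\catC_{w,v}[D_i^{\circ-1};i\in I]$ is the category $\tcatC_{w,v}$ of
\cite{KKOP23}.

\begin{lem}\label{lem:cancel}
Let $D$ be a product of $D_i$'s, and let $Z,Z'\in\catC_w$, where $Z$ satisfies
\eqref{eq:star}. Then every homomorphism $g\colon Z\circ D\to Z'\circ D$ equals
$f\circ D$ for a unique homomorphism $f\colon Z\to Z'$ of the same degree.
\end{lem}

\begin{proof}
The automorphism $\RR_D(D)$ of the simple module $D\circ D$ is a non-zero scalar.
By \eqref{eq:braider}, the naturality of $\RR_D$ with respect to $g$ therefore reads
\[
(\RR_D(Z')\circ D)\cdot(g\circ D)=(D\circ g)\cdot(\RR_D(Z)\circ D).
\]
So $D\circ g=g'\circ D$ with $g':=\RR_D(Z')\cdot g\cdot\RR_D(Z)^{-1}$. That is,
\[
x\boxtimes g(z\boxtimes y)=g'(x\boxtimes z)\boxtimes y
\qquad\text{for $x,y\in D$ and $z\in Z$.}
\]
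Expand both sides in the decomposition \eqref{eq:shuffle} of $D\circ Z'\circ D$. The
shuffles on the left fix the first block, and those on the right fix the last block.
Only the identity does both. Hence $g(Z\boxtimes D)\subset Z'\boxtimes D$ and
$g'(D\boxtimes Z)\subset D\boxtimes Z'$, and the equality holds in
$D\otimes Z'\otimes D$.

Fix $x\neq0$, and apply to the first factor a linear form with value $1$ at $x$. We
get $g(z\boxtimes y)=f(z)\boxtimes y$, where $f(z)$ is independent of $y$. This
formula determines $f$, and shows that it is $R$-linear of the same degree as $g$.
\end{proof}

The following proposition is the main step.

\begin{prop}\label{prop:vanish}
Let $X\in\catC_w$, and let $\gamma\ne0$ be a minimal element of $\sgW(X)$ for $\le_v$.
Then $E_\gamma\bigl(\RR_D(X)\bigr)=0$ for some $D=D_i^{\circ n}$.
\end{prop}

\begin{proof}
Since $v^{-1}\gamma$ is a non-zero element of $\rtl$, there is $i\in I$ with
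$(\gamma,v\La_i)\ne0$. For $n\ge1$, put $D=D_i^{\circ n}$ and $\La=n\La_i$. Let
$Z:=E_\gamma X\in\catC_w$.

We use the minimality of $\gamma$ twice. First, $Z$ satisfies \eqref{eq:star} by
\eqref{eq:Wres}, so $\RR_D(Z)$ is bijective. Second, $\sgW(D)\subset v\rtl_+$, so the
maps $\pi_{X,D}$ and $\iota_{D,X}$ for the functor $E_\gamma$ are bijective by (M3).
Let $g$ be the composition
\[
Z\circ D\xrightarrow[\sim]{\pi_{X,D}^{-1}}E_\gamma(X\circ D)
\xrightarrow{E_\gamma(\RR_D(X))}E_\gamma(D\circ X)
\xrightarrow[\sim]{\iota_{D,X}^{-1}}D\circ Z
\xrightarrow[\sim]{\RR_D(Z)^{-1}}Z\circ D.
\]
As $\wt D=w\La-v\La$ and $\wt Z=\wt X+\gamma$, the degree of $g$ is
\[
(\gamma,w\La-v\La)+(\wt X,w\La+v\La)-(\wt X+\gamma,w\La+v\La)=-2n(\gamma,v\La_i).
\]
By Lemma~\ref{lem:cancel}, $g=f\circ D$ for an endomorphism $f$ of $Z$ of this degree.
The module $Z$ is finite-dimensional and does not depend on $n$. Hence $f=0$ for
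large $n$, and then $E_\gamma(\RR_D(X))=0$.
\end{proof}

\begin{coro}\label{cor:member}
If $X\in\catC_w$ satisfies \eqref{eq:star}, then $X\in\catC_{w,v}$.
\end{coro}

\begin{proof}
Suppose that $\sgW(X)$ has a minimal element $\gamma\ne0$, and take $D$ as in
Proposition~\ref{prop:vanish}. Then $E_\gamma(\RR_D(X))$ is zero, and it is bijective
by Proposition~\ref{prop:braider}. This is impossible, since $E_\gamma(X\circ D)\ne0$
by \eqref{eq:Wconv}. So the finite set $\sgW(X)$ has no minimal element other than
$0$, which gives $\sgW(X)\subset v\rtl_+$.
\end{proof}

\begin{thm}[{\cite[Theorem 3.7]{KKOP24}}]\label{thm:main}
The inclusion $\catC_{w,v}\subset\catC_w$ induces an equivalence of monoidal categories
\[
\tcatC_{w,v}\xrightarrow{\ \sim\ }\catC_w[\dM(w\La_i,v\La_i)^{\circ-1};\,i\in I].
\]
\end{thm}

\begin{proof}
The induced functor is monoidal. It is fully faithful by (L3), because $\catC_{w,v}$
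is a full subcategory of $\catC_w$. Let $\Phi$ be the localization functor of
$\catC_w$. By (L2), it remains to show that $\Phi(X)$ is in the essential image for
each $X\in\catC_w$. We argue by induction on the size of the finite set
\[
B(X):=\{\delta\in\rtl\mid\gamma\le_v\delta<_v0\text{ for some }\gamma\in\sgW(X)\}.
\]
Note that a minimal element of $B(X)$ belongs to $\sgW(X)$ and is minimal there.

\smallskip\noindent
(a) If $B(X)$ is empty, then $X\in\catC_{w,v}$ by Corollary~\ref{cor:member}.

\smallskip\noindent
(b) Otherwise let $\gamma$ be minimal in $B(X)$, and take $D$ as in
Proposition~\ref{prop:vanish}. Let $Y\in\catC_w$ be the image of $\RR_D(X)$. Since
$E_\gamma$ is exact, $\gamma\notin\sgW(Y)$. By \eqref{eq:Wconv} we have
$\sgW(Y)\subset\sgW(X)+v\rtl_+$, so $B(Y)\subset B(X)$. If $\gamma$ were in $B(Y)$, it
would be minimal there, and so it would lie in $\sgW(Y)$. Hence $B(Y)\subsetneq B(X)$,
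and $\Phi(Y)$ is in the essential image by induction.

Since $\Phi$ is exact and $\Phi(\RR_D(X))$ is invertible, we have
$\Phi(Y)\simeq\Phi(X)\circ\Phi(D)$ up to a grading shift. Therefore
$\Phi(X)\simeq\Phi(Y)\circ\Phi(D)^{\circ-1}$ is in the essential image as well.
\end{proof}

\section{Right rigidity of $\tcatC_{w,v}$}\label{sec:rigid}

This section condenses the argument of \cite[Section 4.1]{KKOP24}. It needs one
further published result: every object of $\tcatC_w=\tcatC_{w,\id}$ has a right dual
(\cite[Theorem 3.9]{KKOP23}). We omit the localization functors and grading shifts.

\begin{thm}[{\cite[Theorem 4.1]{KKOP24}}]
Every object of $\tcatC_{w,v}$ has a right dual.
\end{thm}

\begin{proof}
By (L2), it suffices to treat $X\in\catC_{w,v}$. Call morphisms
$\varepsilon\colon X\circ Y\to D$ and $\eta\colon D\to Y\circ X$ a \emph{$D$-pair on
$Y$} if $(\varepsilon\circ X)\cdot(X\circ\eta)$ is invertible. If $D$ is invertible and
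$\theta\colon X\circ D^{\circ-1}\to D^{\circ-1}\circ X$ is an isomorphism, then
\[
\ev=\varepsilon\circ D^{\circ-1},\qquad \coev=(Y\circ\theta)\cdot(\eta\circ D^{\circ-1})
\]
defines a bijection between $D$-pairs on $Y$ and $\one$-pairs on $Y\circ D^{\circ-1}$.

\smallskip\noindent
(a) By (L2) and (D2), the right dual of $X$ in $\tcatC_w$ has the form
$Y\circ C^{\circ-1}$ with $Y\in\catC_w$ and $C=C_\La$. This gives a $C$-pair
$(\varepsilon,\eta)$ on $Y$. It lies in $\catC_w$, because $\catC_w\to\tcatC_w$ is fully
faithful by (L3) and Lemma~\ref{lem:cancel} for $v=\id$. Put $E=E_{e_\La}$ and
$D=EC=\dM(w\La,v\La)$, and set
\[
\varepsilon':=E(\varepsilon)\cdot\iota_{X,Y}\colon X\circ EY\to D,\qquad
\eta':=\pi_{Y,X}\cdot E(\eta)\colon D\to EY\circ X.
\]
Lemma~\ref{lem:assoc}\,(c) and naturality give
\[
(\varepsilon'\circ X)\cdot(X\circ\eta')
=\pi_{C,X}\cdot E\bigl((\varepsilon\circ X)\cdot(X\circ\eta)\bigr)\cdot\iota_{X,C},
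\]
which is invertible by \eqref{eq:bij}. Since $EY\in\catC_w$, Theorem~\ref{thm:main}
now yields a $\one$-pair $(\ev,\coev)$ on an object $Z$ of $\tcatC_{w,v}$.

\smallskip\noindent
(b) We finish with Par\'e's argument (\cite[Section IV.1, Exercise 4]{ML98}). After
changing $\coev$ by an automorphism of $X$, we have
$(\ev\circ X)\cdot(X\circ\coev)=\id_X$. Then $p:=(Z\circ\ev)\cdot(\coev\circ Z)$
satisfies $(p\circ X)\cdot\coev=\coev$, and hence $p\cdot p=p$. Write $p=s\cdot r$ with
$r\cdot s=\id_{Z'}$, where $Z'$ is the image of $p$. For the morphisms
$\ev\cdot(X\circ s)$ and $(r\circ X)\cdot\coev$, the two zigzag compositions are $\id_X$
and $r\cdot p\cdot s=\id_{Z'}$. Thus $Z'$ is a right dual of $X$.
\end{proof}

\end{document}
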